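\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ex}{\mathrm{ex}}

\title{Extremal problems for pairs of triangles\\ in arbitrary planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Mubayi, O'Neill and Verstra\"ete showed that $n$ points in general position span at most $n^3/24+O(n^2)$ pairwise intersecting triangles, and asked what happens when collinear points are allowed. We determine the maximum over all $n$-point sets exactly for large $n$. It equals $\frac{7}{108}n^3+\frac{5}{36}n^2+O(n)$, and every extremal family consists of the triangles containing the common point of three lines that carry the set. We also find the exact maximum and the extremal families when two triangles touching at a vertex are forbidden, and an asymptotically sharp bound in terms of the numbers of collinear points.
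\end{abstract}

\section{Introduction}

Throughout, a \emph{triangle} is the closed convex hull of three non-collinear points. A \emph{planar triangle system} is a pair $(P,\TT)$, where $P$ is an arbitrary finite subset of the plane and $\TT$ is a family of triangles with vertices in $P$. Two triangles form
\begin{itemize}
\item $D_1$ (\emph{tangent triangles}) if they lie on opposite sides of a common side,
\item $S_1$ (\emph{touching triangles}) if they have a common vertex and no other common point,
\item $M_1$ (\emph{separated triangles}) if they are disjoint.
\end{itemize}
We write $\ex(n,F)$ for the largest size of an $F$-free planar triangle system on $n$ points. The $M_1$-free systems are called \emph{intersecting}. For points in convex position, forbidden pairs of triangles were studied by Bra{\ss}~\cite{B} and by Aronov, Dujmovi\'c, Morin, Ooms and da Silveira~\cite{A}. There the three configurations above are the ones with cubic extremal function.

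\subsection{Intersecting triangle systems}

Let $\Delta(n)=n(n^2-1)/24$ for odd $n$ and $\Delta(n)=n(n^2-4)/24$ for even $n$. Looking for a geometric form of the Erd\H{o}s--Ko--Rado Theorem, P.~Frankl, Holmsen and Kupavskii~\cite{FHK} proved that $\Delta(n)$ is the largest number of triangles with pairwise intersecting interiors on $n$ points in convex position. They asked about other point sets, and about triangles that may meet on the boundary. F\"uredi, Mubayi, O'Neill and Verstra\"ete gave the following answer.

\begin{thmA}[{\cite[Theorem 3]{FMOV}}]
Among systems on $n\ge 3$ points with no three collinear, the maximum size of an $F$-free system is $\Delta(n)$ for $F=D_1$, is $\Delta(n)+\lfloor \frac n2\rfloor\lfloor \frac{n-2}2\rfloor$ for $F=S_1$, and is $\Delta(n)+\Theta(n^2)$ for $F=M_1$.
\end{thmA}

In their concluding remarks they conjectured that these upper bounds extend to all planar point sets. They added that the configurations would have to be defined more loosely, in the spirit of Ackerman, Nitzan and Pinchasi~\cite{ANP}. This leaves the following question.

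\begin{problem}\label{prob}
What replaces Theorem A when the hypothesis of general position is dropped?
\end{problem}

We solve Problem~\ref{prob} exactly for large $n$. For a vector $a=(a_1,\dots,a_6)$ of nonnegative integers with sum $m$, put $n_i=a_i+a_{i+3}$ for $i=1,2,3$, and
\[
\Phi(a)=\sum_{i=1}^3a_ia_{i+3}(m-n_i)+a_1a_3a_5+a_2a_4a_6,\qquad \Psi(a)=n_1n_2+n_2n_3+n_3n_1 .
\]
Let $h(n)$ be the maximum of $\Phi$ over vectors with sum $n$. Let $g(n)$ be the maximum of $\Phi+\Psi$ over vectors with sum $n-1$. Closed forms are given in Section~\ref{sum}.

\begin{thm}\label{main}
For all sufficiently large $n$,
\[
\ex(n,F)=\begin{cases}
\Delta(n) & \text{if } F=D_1,\\[2pt]
h(n)=\frac7{108}n^3-O(n) & \text{if } F=S_1,\\[2pt]
g(n)=\frac7{108}n^3+\frac5{36}n^2+O(n) & \text{if } F=M_1 .
\end{cases}
\]
Every extremal system for $S_1$ is given by Construction~\ref{c1}, and every extremal system for $M_1$ by Construction~\ref{c2}.
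\end{thm}

So collinear points raise the leading coefficient for $S_1$ and $M_1$ by a factor of $14/9$. The extremal intersecting families are of Erd\H{o}s--Ko--Rado type, since all their members contain one point.

\subsection{The effect of collinear points}

The next theorem shows how much each line can contribute. Call a line \emph{rich} if it contains more than $n^{3/4}$ points of $P$, and let
\[ \varphi(x)=3x^2-4x^3. \]

\begin{thm}\label{profile}
Let $(P,\TT)$ be an $S_1$-free or $M_1$-free system on $n$ points, whose rich lines contain $x_1n,\dots,x_qn$ points. Then
\[
|\TT|\le \frac{n^3}{24}\Big(1+\sum_{i=1}^q\varphi(x_i)\Big)+O(n^{47/16}).
\]
For any fixed positive $x_1,\dots,x_q$ with sum at most $1$, the bound is attained up to $o(n^3)$.
\end{thm}

In particular, the coefficient $1/24$ remains correct if every line contains $o(n)$ points.

The looser form of the conjecture is much easier. Say that two triangles with disjoint interiors form $S_1^*$ if they have exactly one common vertex, and $M_1^*$ if they have none. In general position these are just $S_1$ and $M_1$.

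\begin{prop}\label{relax}
On every planar point set, the $D_1$-free, $S_1^*$-free and $M_1^*$-free systems obey the respective upper bounds of Theorem A.
\end{prop}

\begin{proof}
Move the points slightly into general position. Each triangle keeps its orientation, and overlapping interiors still overlap. Hence a copy of $D_1$, $S_1$ or $M_1$ in the new system comes from a copy of $D_1$, $S_1^*$ or $M_1^*$ in the old one.
\end{proof}

This also proves the case $F=D_1$ of Theorem~\ref{main}, for all $n\ge3$.

\subsection{Summary of results}\label{sum}

For large $k$, the functions in Theorem~\ref{main} take the following values (Lemma~\ref{values}).
\[
\begin{array}{|c|c|l|l|}\hline
r& \text{an optimal } a-(k,\dots,k)& h(6k+r)& g(6k+r+1)\\ \hline
0&(0,0,0,0,0,0)&14k^3&14k^3+12k^2\\
1&(1,0,0,0,0,0)&14k^3+7k^2&14k^3+19k^2+4k\\
2&(1,0,0,1,0,0)&14k^3+14k^2+4k&14k^3+26k^2+12k\\
3&(1,0,1,0,1,0)&14k^3+21k^2+9k+1&14k^3+33k^2+21k+4\\
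4&(1,1,0,1,1,0)&14k^3+28k^2+18k+4&14k^3+40k^2+34k+8\\
5&(1,1,1,1,1,0)&14k^3+35k^2+28k+7&14k^3+47k^2+48k+15\\ \hline
\end{array}
\]

\subsection{Organization}

The constructions are in Section~\ref{sc}, and Theorem~\ref{profile} is proved in Section~\ref{sp}. Section~\ref{ss} describes the nearly extremal systems. Sections~\ref{s1} and~\ref{m1} finish the proof of Theorem~\ref{main} for $S_1$ and $M_1$.

Two ideas are taken from~\cite{FMOV}: deleting the triangles responsible for copies of $D_1$, and viewing the remaining triangles as cycles in a tournament. With collinear points the first step can cost a positive fraction of all triangles. We therefore apply it only off the rich lines, and use a multipartite tournament. The passage to exact values follows the stability method of Simonovits~\cite{S}.

\subsection{Notation}

As in~\cite{FMOV}, a \emph{$D_1$-edge} of $\TT$ is the common side of two members of $\TT$ that form $D_1$. The \emph{degree} of a point is the number of members of $\TT$ having it as a vertex. The \emph{angle} of a triangle at a vertex is the closed set of directions from that vertex into the triangle. Statements containing $o(\cdot)$ refer to a sequence of systems with $n\to\infty$.

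\section{Constructions}\label{sc}

Take three pairwise crossing lines. From each, remove the closed segment between its crossings with the other two; this is a single point if the lines are concurrent. Six open \emph{rays} remain. Number them $R_1,\dots,R_6$ in the cyclic order of their directions, with subscripts modulo $6$, and let $\ell_i=\ell_{i+3}$ be the line containing $R_i$. Then $R_{i+1}$ and $R_{i+2}$ lie strictly on one side of $\ell_i$, while $R_{i+4}$ and $R_{i+5}$ lie strictly on the other. At a point of $R_i$, the \emph{inward} direction is the one along $\ell_i$ towards $R_{i+3}$.

A triangle with all vertices on the rays is \emph{diametral} if it has vertices on two opposite rays $R_i,R_{i+3}$. It is \emph{principal} if it is diametral, or if it has one vertex on each of $R_i,R_{i+2},R_{i+4}$ for some $i$. If $R_i$ carries $a_i$ points, there are $\Phi(a)$ principal triangles.

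A vertex $u\in R_i$ of a triangle $T$ is \emph{exposed} in $T$ if the other two vertices lie strictly on the same side of $\ell_i$, or if one of them lies farther out on $R_i$. In both cases $T$ lies in a closed half-plane bounded by $\ell_i$, and contains no point of $\ell_i$ inward of $u$.

\begin{lemma}\label{basic}
\textup{(1)} Each angle of a principal triangle contains the inward direction at its vertex.\\
\textup{(2)} Every other triangle with all vertices on the rays has at least two exposed vertices.
\end{lemma}

\begin{proof}
(1) Let $u\in R_i$ be a vertex. The claim is clear if another vertex lies on $R_{i+3}$. Otherwise the opposite side crosses $\ell_i$, and it suffices to show that this side misses $R_i$. In a diametral triangle it lies on one of the other two lines. In the remaining case it joins $R_{i+2}$ to $R_{i+4}$, so it lies in the closed half-plane bounded by $\ell_{i+2}$ that misses $R_i$.

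(2) If two vertices share a ray, then the inner one and the third vertex are exposed. If not, the vertices lie on three consecutive rays, and those on the first and last ray are exposed.
\end{proof}

\begin{constr}[$S_1$-free systems]\label{c1}
Place $a_i$ points on $R_i$ and take all principal triangles. By Lemma~\ref{basic}(1), two of them with a common vertex share a segment. Hence $\ex(n,S_1)\ge h(n)$. For $a=(2,1,1,1,1,1)$ we get $21$ triangles on seven points, while general position allows only $20$.
\end{constr}

\begin{constr}[$M_1$-free systems]\label{c2}
Let the three lines meet in a point $o$. Let $P$ consist of $o$ and $a_i$ points of each $R_i$, and take all triangles containing $o$. These are the $\Phi(a)$ principal triangles and the $\Psi(a)$ triangles with vertex $o$. Hence $\ex(n,M_1)\ge g(n)$.
\end{constr}

\begin{constr}[Prescribed lines]\label{c3}
Let $n_1,\dots,n_q$ be even with sum $n$. Take $q$ lines through a point $o\notin P$, and put $n_i/2$ points on each side of $o$ on the $i$th line, with no three points on any other line. The triangles containing $o$ form a system that is both $S_1$-free and $M_1$-free. Its size is
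\begin{equation}\label{ident}
\frac14\sum_i n_i^2(n-n_i)+\frac14\sum_{i<j<l}n_in_jn_l=\frac{n^3}{24}\Big(1+\sum_i\varphi(n_i/n)\Big).
\end{equation}
Lines with $n_i=2$ contribute $O(1/n)$ in total to the last sum, so they can be used to fill up the set. This gives the sharpness in Theorem~\ref{profile}.
\end{constr}

\section{Proof of Theorem \ref{profile}: rich lines}\label{sp}

\subsection{A removal lemma for $D_1$-edges}

\begin{lemma}\label{removal}
In an $S_1$-free or $M_1$-free system on $n$ points, at most $2n^{47/16}$ triangles have a side that is a $D_1$-edge on a line that is not rich.
\end{lemma}

\begin{proof}
Fix $c\in P$. Let $G$ be the set of ordered pairs $(u,v)$ such that $uvc$ is a clockwise triangle of $\TT$ and $uv$ is a $D_1$-edge on a line that is not rich. It is enough to show $|G|\le 2n^{31/16}$. For $(u,v)\in G$, the point $c$ is strictly to the right of the directed line $uv$. Also, some $T_{uv}\in\TT$ with side $uv$ lies in the closed left half-plane.

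Let $\TT$ be $S_1$-free. Suppose $(u,v),(u,v')\in G$ and $u,v,v'$ are not collinear. By symmetry we may assume that $v'$ is strictly to the right of $uv$. Then $uv'c$ and $T_{uv}$ form $S_1$. So for each $u$, all $v$ with $(u,v)\in G$ lie on one line, and $|G|\le n^{7/4}$.

Let $\TT$ be $M_1$-free, and suppose $|G|>2n^{31/16}$. By two applications of the Cauchy--Schwarz inequality, at least $|G|^4/n^4>16n^{15/4}$ quadruples $(u_1,u_2,v_1,v_2)$ have all four pairs $(u_i,v_j)$ in $G$. In at most $8n^{15/4}$ of them, some line $u_iv_j$ contains $u_{3-i}$ or $v_{3-j}$. Choose a quadruple in which this does not happen.

Seen from $c$, each $v_j$ is less than a half-turn clockwise from each $u_i$. Hence some ray from $c$ crosses the interiors of all four segments $u_iv_j$. Relabel so that no crossing is farther from $c$ than that of $u_1v_1$. If $u_2$ were strictly to the left of $u_1v_1$, then $u_2v_1$ would cross the ray farther out. So $u_2$ is strictly to the right of $u_1v_1$, and in the same way so is $v_2$. Now $u_2v_2c$ is disjoint from $T_{u_1v_1}$, a contradiction.
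\end{proof}

\subsection{Counting in a multipartite tournament}

\begin{lemma}\label{count}
Let $(P,\TT)$ be a system on $n$ points. Let $P$ be partitioned into collinear classes of sizes $n_1,\dots,n_q$, so that no $D_1$-edge joins different classes. Let $t$ be the number of triangles of $\TT$ with two vertices in one class, and let $W=\frac14\sum_i n_i^2(n-n_i)$. Then $t\le W$ and
\[
|\TT|\le \frac{n^3}{24}\Big(1+\sum_i\varphi(n_i/n)\Big)-\frac{W-t}{2}.
\]
\end{lemma}

\begin{proof}
Traverse each triangle clockwise. A side joining different classes is not a $D_1$-edge, so it always receives the same direction. Direct all other pairs from different classes arbitrarily.

A triangle formed by a point $w$ and two points of another class $L$ uses one in-neighbor and one out-neighbor of $w$. So there are at most $|L|^2/4$ such triangles for given $w$ and $L$. This gives $t\le W$.

Now count directed paths with two edges. Each point of the $i$th class is the middle of at most $(n-n_i)^2/4$ of them. There are $e=\sum_{i<j<l}n_in_jn_l$ triples meeting three classes. Each contains at least one such path, and contains three if it belongs to $\TT$. Each of the other $t$ triangles contains one. Therefore
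\[
e+2(|\TT|-t)+t\le \frac14\sum_i n_i(n-n_i)^2=W+\frac{3e}{2}.
\]
So $|\TT|\le W+e/4-(W-t)/2$, and \eqref{ident}, which is valid for all $n_i$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
For large $n$ there are fewer than $s=\lceil 2n^{1/4}\rceil$ rich lines, since $s$ of them would cover more than $2n-\binom s2>n$ points. So $O(n^{1/2})$ points lie on two or more rich lines. Obtain $\TT'$ from $\TT$ by deleting the triangles with such a vertex, and the triangles in Lemma~\ref{removal}. This removes $O(n^{47/16})$ triangles.

For each rich line, let its points on no other rich line form a class. Make every remaining point a class by itself. Each $D_1$-edge of $\TT'$ lies within a class, so Lemma~\ref{count} applies to $\TT'$. The sum in that lemma differs from $\sum\varphi(x_i)$ by $O(n^{-1/2})$.
\end{proof}

\subsection{The optimal sizes}

\begin{lemma}\label{cubic}
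If $x_i\ge0$ and $\sum x_i=1$, then $\sum\varphi(x_i)\le 5/9$. If $\sum\varphi(x_i)\ge5/9-o(1)$, then three of the $x_i$ equal $1/3+o(1)$.
\end{lemma}

\begin{proof}
Suppose that exactly $q$ of the $x_i$ are at least $1/12$, and that these have sum $s$. The others contribute at most $(1-s)/4$. For $x\ge0$ we have $\varphi(x)\le\min\{1/4,\,9x/16\}$. So if $q\le2$, the total is at most
\[ \min\{1/2,\,9s/16\}+(1-s)/4\le19/36<5/9. \]
If $q\ge3$, the identity $\varphi(x)=\frac23x-\frac1{27}-4(x-\frac13)^2(x-\frac1{12})$ bounds the total by
\[
\frac59-\frac{q-3}{27}-\frac{5}{12}(1-s)-4\sum_{x_i\ge1/12}\Big(x_i-\frac13\Big)^2\Big(x_i-\frac1{12}\Big).
\]
Near equality forces $q=3$ and $s=1-o(1)$, with each of the three terms close to $1/3$ or $1/12$. As they sum to $s$, all are close to $1/3$.
\end{proof}

Note that $\frac1{24}(1+\frac59)=\frac7{108}$.

\begin{lemma}\label{values}
The table in Section~\ref{sum} is correct for large $k$. In particular, $h(n)=\frac7{108}n^3-O(n)$ and $g(n)=\frac7{108}n^3+\frac5{36}n^2+O(n)$.
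\end{lemma}

\begin{proof}
Let $a$ have sum $m=6k+r$. Put $d_i=n_i-m/3$ and $(b_1,b_2,b_3)=(a_1-a_4,\,a_5-a_2,\,a_3-a_6)$. For $\{i,j,l\}=\{1,2,3\}$, let $Q_i=b_j^2-b_jb_l+b_l^2\ge0$. Expanding gives
\[
4\Phi=\frac{7m^3}{27}-\frac m6\sum d_i^2-2d_1d_2d_3-\sum n_iQ_i,\qquad \Psi=\frac{m^2}{3}-\frac12\sum d_i^2 .
\]
The first three terms of $4\Phi$ add up to $\frac{m^3}{6}(1+\sum\varphi(n_i/m))$. By Lemma~\ref{cubic}, a maximizer of $\Phi$ or of $\Phi+\Psi$ has $d_i=o(m)$. For such vectors, both $\frac{7m^3}{27}-4\Phi$ and $\frac{7m^3}{27}+\frac{4m^2}{3}-4(\Phi+\Psi)$ equal $(1+o(1))mK$, where
\[ K=\frac16\sum d_i^2+\frac13\sum Q_i . \]
Since $54K$ is an integer, a maximizer must minimize $K$.

We have $b_i\equiv n_i \pmod 2$. So $\sum Q_i\ge2$ if one $n_i$ is odd, and $\sum Q_i\ge3$ if at least two are odd. It follows that the minimum of $K$ is $0,\frac79,\frac49,1,\frac49,\frac79$ for $r=0,\dots,5$. Up to the symmetries of the hexagon, the minimizers are the tabulated vectors and, for $r=3$, the vector $(k+1,k+1,k,k+1,k,k)$. The latter has the same $\Phi$ as the tabulated vector and smaller $\Psi$.
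\end{proof}

\section{Proof of Theorem \ref{main}: nearly extremal systems}\label{ss}

From now on $F\in\{S_1,M_1\}$. Let $f=h$ if $F=S_1$, and $f=g$ if $F=M_1$.

\subsection{Stability}

\begin{thm}\label{stab}
Let $(P,\TT)$ be $F$-free with $|\TT|\ge(\frac7{108}-o(1))n^3$. Then there are three pairwise crossing lines such that each of their six rays contains $n/6+o(n)$ points of $P$, and $\TT$ contains all but $o(n^3)$ of the diametral triangles on $P$.
\end{thm}

\begin{proof}
Take $\TT'$ and the classes from the proof of Theorem~\ref{profile}, directed as in Lemma~\ref{count}. By Lemmas~\ref{count} and~\ref{cubic}, three classes have size $n/3+o(n)$, and $W-t=o(n^3)$.

Let $L$ be one of these three classes. Cut its line at a point so as to split $L$ into halves $L^-$ and $L^+$, whose sizes differ by at most one. For $w\notin L$, let $t(w)$ count the triangles of $\TT'$ formed by $w$ and two points of $L$. Then
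\begin{equation}\label{tight}
\sum_{w\notin L}\big(|L|^2/4-t(w)\big)\le W-t=o(n^3).
\end{equation}

Fix $w$ with $t(w)>0$. The clockwise traversal of the triangles counted by $t(w)$ always runs along the line of $L$ in the same direction, say from $L^-$ towards $L^+$. So in each of them an out-neighbor of $w$ precedes an in-neighbor of $w$. Let $j$ be the number of in-neighbors of $w$ in $L^-$, and $j'$ the number of out-neighbors in $L^+$. The $jj'$ pairs of these points are in the wrong order, so
\[
t(w)\le(|L^-|-j+j')(|L^+|+j-j')-jj'\le \frac{|L|^2}{4}-\frac{(j+j')^2}{4}+O(n).
\]
By \eqref{tight} and the Cauchy--Schwarz inequality, the sum of $j+j'$ over all such $w$ is $o(n^2)$. A triangle counted by $t(w)$ with two vertices in the same half uses one of these $j+j'$ points. So there are $o(n^3)$ such triangles in all. Using \eqref{tight} again, we obtain:
\begin{equation}\label{halves}
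\text{all but $o(n^3)$ triples in $L^-\times L^+\times(P\setminus L)$ are triangles of $\TT'$.}
\end{equation}

Now let $L$ and $M$ be two of the three classes. At each of their points draw an arrow along the line, pointing towards the other half of the class. By \eqref{halves}, for all but $o(n^2)$ pairs $(u,w)\in L\times M$ there are triangles $uu'w$ and $uww'$ in $\TT'$, where $u'\in L$ and $w'\in M$ lie in the directions of the arrows at $u$ and $w$. As $uw$ is not a $D_1$-edge of $\TT'$, these two arrows point to the same side of the line $uw$.

If the lines of $L$ and $M$ were parallel, this would fail for about half of the pairs. So they cross at a point $X$, which lies in neither class. For all but $o(n^2)$ pairs, the two arrows both point towards $X$ or both point away from $X$. In each class, all arrows of at least one half point towards $X$. Hence only $o(n)$ arrows point away from $X$. These are the arrows at the points between $X$ and the cut.

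Thus on each of the three lines, both crossings are within $o(n)$ points of the cut. The six rays therefore agree with the six halves up to $o(n)$ points, and \eqref{halves} finishes the proof.
\end{proof}

\subsection{Reduction to large minimum degree}

It suffices to prove the following statement.
\begin{quote}
$(*)$ For large $n$, an $F$-free system on $n$ points with $|\TT|\ge f(n)$ and minimum degree at least $\frac{13}{72}n^2$ is given by Construction~\ref{c1} if $F=S_1$, and by Construction~\ref{c2} if $F=M_1$. In particular $|\TT|=f(n)$.
\end{quote}
Indeed, start from any $F$-free system with at least $f(n)$ triangles. While the current system has $m$ points and a point of degree less than $\frac{13}{72}m^2$, delete that point. Lemma~\ref{values} gives $f(m)-f(m-1)=\frac{14}{72}m^2+O(m)$. So for large $m$, each deletion increases the excess $|\TT|-f(m)$ by at least $m^2/80$. When $m$ points remain, the excess is at least $(n^3-m^3)/240$ and at most $m^3/6$. Hence the process stops with $m\ge n/4$. If any point was deleted, the final excess is positive, contrary to $(*)$.

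For the rest of the proof, let $(P,\TT)$ satisfy the hypotheses of $(*)$, and fix the rays given by Theorem~\ref{stab}. If the lines are concurrent, call their common point $o$. Otherwise they bound a triangle $ABC$. We then number the rays so that $R_1,R_2$ start at $A$, $R_3,R_4$ start at $B$, and $R_5,R_6$ start at $C$.

\subsection{The triangles at one point}

Let $E$ be the set of points on the rays that are exposed in some triangle of $\TT$. Say that the \emph{type} $ij$ (an unordered pair) \emph{occurs} at $p\in P$ if $\TT$ contains a triangle $puv$ with $u\in R_i\setminus E$ and $v\in R_j\setminus E$.

\begin{lemma}\label{types}
Suppose $|E|=o(n)$. A point at which $q$ types occur has degree at most $(q/36+o(1))n^2$, so at least seven types occur at every point of $P$. Every point of $P$ lies on one of the three lines. Up to symmetry, only the following types can occur.
\[
\begin{array}{|l|l|}\hline
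\text{position of }p&\text{possible types}\\ \hline
p\in R_1& 24,\ 45,\ 34,\ 46,\ 35,\ 25,\ 36\\
p\text{ strictly between $A$ and $B$}& 12,\ 15,\ 34,\ 46,\ 56,\ 25,\ 36\\
p=A& 12,\ 15,\ 24,\ 45,\ 34,\ 46,\ 35,\ 56,\ 36\\
p=o& \text{the twelve types $ij$ with }\ell_i\ne\ell_j\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
All but $o(n)$ points lie on the rays and outside $E$. This gives the degree bound, and $6/36<13/72$ shows that seven types are needed.

Let $puv$ witness the type $ij$. Then $i\neq j$, since otherwise the inner one of $u,v$ is exposed. If $j=i+3$, then $p\notin\ell_i$. Now let $\ell_i\ne\ell_j$. As $u$ is not exposed, $p$ is not strictly on the same side of $\ell_i$ as $R_j$. Likewise, $p$ is not strictly on the same side of $\ell_j$ as $R_i$. So among the four closed quadrants formed by $\ell_i$ and $\ell_j$, the point $p$ lies in the one opposite to the quadrant whose boundary contains $R_i$ and $R_j$.

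A point on none of the lines lies in exactly one closed quadrant for each pair of lines. So at most $3+3=6$ types occur at it, and it is not in $P$. For points on the lines, the same conditions give the table.
\end{proof}

\section{Proof of Theorem \ref{main}: touching triangles, $S_1$}\label{s1}

\begin{lemma}\label{cone}
Let $\TT$ be $S_1$-free and $u\in R_i$. Suppose $\TT$ contains triangles $uvw$ and $uv'w'$ with $v,v'\in R_{i+3}$, $w\in R_{i+2}$ and $w'\in R_{i+4}$. Then $u\notin E$.
\end{lemma}

\begin{proof}
The triangle $uww'$ is principal. By Lemma~\ref{basic}(1), the inward direction splits its angle at $u$ into the angles of the two given triangles. Any $T\in\TT$ with vertex $u$ meets each of these two triangles in a point other than $u$. So the angle of $T$ at $u$ meets both parts, and by convexity it contains the inward direction. Hence $u$ is not exposed in $T$.
\end{proof}

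By Lemma~\ref{cone}, each point of $E$ is a vertex of at least $n^2/40$ diametral triangles missing from $\TT$. So $|E|=o(n)$ by Theorem~\ref{stab}, and Lemma~\ref{types} applies. We show that every $p\in P$ lies on a ray.

\textbf{Case 1.} $p$ is strictly between $A$ and $B$. The line $pC$ strictly separates $R_1\cup R_2$ from $R_3\cup R_4$. So triangles of types $12$ and $34$ at $p$ would form $S_1$.

\textbf{Case 2.} $p=A$. Triangles of types $12$ and $45$ lie in opposite quadrants at $A$, and so would form $S_1$. The same holds for the types $15$ and $24$. It also holds for the types $34$ and $56$, because the line through $A$ and the midpoint of $BC$ strictly separates $R_3\cup R_4$ from $R_5\cup R_6$.

\textbf{Case 3.} $p=o$. The twelve types form six pairs of opposite quadrants, and at most one type from each pair occurs.

In every case at most six types occur at $p$, contradicting Lemma~\ref{types}. So all of $P$ lies on the rays, and all seven possible types occur at every point. At a point of $R_1$ these include $34$ and $45$, so the point is not in $E$ by Lemma~\ref{cone}. The same argument applies to every ray, and $E=\emptyset$.

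By Lemma~\ref{basic}(2), every triangle of $\TT$ is principal. Since $|\TT|\ge h(n)$, the system consists of all principal triangles. This proves $(*)$ for $S_1$. \qed

\section{Proof of Theorem \ref{main}: separated triangles, $M_1$}\label{m1}

Let $\TT$ be intersecting, and put $a_i=|P\cap R_i|$. The \emph{rank} of $u\in R_i$ is the number of points of $P\cap R_i$ inward of $u$. Let $J$ be the largest rank of a point of $E$, with $J=0$ if $E$ is empty.

\begin{lemma}\label{rank}
We have $|E|=o(n)$. At most $\Phi(a)+18n$ triangles of $\TT$ have all their vertices on the rays.
\end{lemma}

\begin{proof}
Let $u\in R_i$ have rank $J$ and be exposed in $T\in\TT$. Consider a diametral triangle with one vertex on $R_i$ inward of $u$, one on $R_{i+3}$, and one on the side of $\ell_i$ away from $T$. It is disjoint from $T$. So at least $Jn^2/20$ diametral triangles are missing from $\TT$. Theorem~\ref{stab} gives $J=o(n)$, and therefore $|E|\le6(J+1)=o(n)$.

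By Lemma~\ref{basic}(2), at most $\binom{|E|}{2}n\le18(J+1)^2n$ triangles of $\TT$ with all vertices on the rays are not principal. Finally, $18(J+1)^2n-Jn^2/20\le18n$, because $J=o(n)$.
\end{proof}

Thus Lemma~\ref{types} applies. By Theorem~\ref{stab}, each closed half-plane bounded by one of the three lines contains a member of $\TT$. So every member of $\TT$ meets all three lines.

\textbf{Case 1.} \emph{No point of $P$ lies on all three lines.} Suppose first that the lines are not concurrent. If $p=A$, or $p$ is strictly between $A$ and $B$, then a triangle of type $12$ at $p$ misses the line $BC$. So this type does not occur. By Lemma~\ref{types} and symmetry, the only possible points of $P$ off the rays are $A$, $B$ and $C$, and each has degree at most $(8/36+o(1))n^2$. If the lines are concurrent, no point of $P$ is off the rays.

In both situations, let $s\le3$ be the number of points off the rays. Lemmas~\ref{values} and~\ref{rank} give
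\[
|\TT|\le h(n-s)+18n+s\Big(\frac8{36}+o(1)\Big)n^2\le\frac7{108}n^3+\Big(\frac3{36}+o(1)\Big)n^2<g(n),
\]
a contradiction.

\textbf{Case 2.} \emph{The lines meet in a point $o\in P$.} All other points of $P$ lie on the rays. Suppose some $T\in\TT$ with all vertices on the rays is not principal. Then $T$ has an exposed vertex, say on $R_i$. So $T$ lies in a closed half-plane bounded by $\ell_i$ and does not contain $o$.

Two rays lie strictly on the other side of $\ell_i$. Every triangle formed by $o$ and one point from each of these two rays is disjoint from $T$. So at least $n^2/40$ of the $\Psi(a)$ triangles with vertex $o$ are missing from $\TT$. By Lemma~\ref{rank},
\[
|\TT|\le\Phi(a)+18n+\Psi(a)-n^2/40<g(n),
\]
again a contradiction.

Hence every member of $\TT$ is principal or has $o$ as a vertex. Since $|\TT|\ge g(n)$, the system is the one in Construction~\ref{c2}. This proves $(*)$ for $M_1$, and completes the proof of Theorem~\ref{main}. \qed

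\section{Concluding Remarks}

$\bullet$ We have not determined $\ex(n,S_1)$ and $\ex(n,M_1)$ for small $n$. For $M_1$ some lower bound on $n$ is necessary: $g(7)=26$, while seven points in convex position carry an intersecting system of size $28$ by \cite[Theorem 2]{FMOV}. For $S_1$ we know of no exception.

\begin{problem}
Is $\ex(n,S_1)=h(n)$ for every $n\ge3$?
\end{problem}

$\bullet$ One could forbid all pairs of triangles with exactly one common point, whether or not it is a common vertex. For large $n$ the maximum is still $h(n)$. Indeed, if the lines in Construction~\ref{c1} are concurrent, then each triangle contains a closed half-disc centered at $o$, so any two share a segment.

\medskip

$\bullet$ A point of the plane lies in the interior of at most $\Delta(n)$ triangles spanned by $n$ points; see Wagner and Welzl~\cite{WW}. Theorem~\ref{main} gives the counterpart for closed triangles: for large $n$, the sharp bound is $g(n)$.

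\end{document}
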